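\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title{Sequence Reconstruction for Permutations\\ in the Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Levenshtein's sequence reconstruction problem for permutations that suffer at most $t$ translocations. Let $\nu(n,d,t)$ be the largest intersection of two Ulam balls of radius $t$ whose centers have length $n$ and distance at least $d$, so that $\nu(n,d,t)+1$ distinct reads identify a codeword of any code of minimum distance $d$. We determine $\nu(n,1,t)$ for all $n$ and $t$ as a sum over Young diagrams, and we show that pairwise majority voting succeeds with the optimal number of reads. At the other extreme, we prove that $\nu(n,2t,t)=\binom{2t}{t}^2$ for all $n\ge 2t+1$. For all fixed $d\le 2t$, we prove that $\nu(n,d,t)=c(d,t)n^{2t-d}+O(n^{2t-d-1})$, where $c(d,t)$ is the maximum of an explicit function over a finite set. We evaluate this maximum when $d\le 2$ or $t\ge 2d^2+d$. As a consequence, we find three ranges for the number of reads in which the optimal redundancy of a reconstruction code is exactly $0$, $1$, and $\log_2 n$.
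\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{receiver} that holds several noisy copies of a codeword can tolerate more errors than a receiver that holds one. Levenshtein \cite{Lev01a,Lev01b} formalized this observation in the \emph{sequence reconstruction problem}, which asks how many distinct reads are needed to identify the codeword in the worst case. The answer is one more than the largest intersection of two error balls centered at codewords. For words, this quantity has been determined for substitutions \cite{Lev01a} and for insertions \cite{Lev01b,Sala17}. For deletions, it is known exactly for small minimum distance \cite{Lev01b,GY18} and asymptotically for every fixed minimum distance \cite{PGK25}. The \emph{reconstruction codes} of Cai et al.\ \cite{Cai22} address the opposite question, in which the number of reads is given and the redundancy is minimized.

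For permutations, the problem has been studied under transpositions \cite{KLS07,LS09}, under reversals \cite{Kon07}, in the Kendall $\tau$-metric \cite{YSLB13}, and in the Hamming metric \cite{WFK}. The other standard metric of permutation coding is the \emph{Ulam metric}. It counts \emph{translocations}, each of which removes one symbol and puts it back elsewhere. Farnoud, Skachek, and Milenkovic \cite{FSM13} proposed it as a model for errors in flash memories, and it is the restriction to permutations of the insertion--deletion metric \cite{Lev92}. The size of an Ulam ball can be read from the Robinson--Schensted correspondence \cite{Sch61,KH16}. We know of no earlier solution of the reconstruction problem in this metric. One difficulty is that the intersection of two balls is not a function of the distance between their centers. Another is that a read can be explained by many different sets of moved symbols.

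In this paper, we determine the largest intersection $\nu(n,d,t)$ of two Ulam balls of radius $t$ whose centers are at distance at least $d$. It vanishes for $d>2t$. We find it exactly at both ends of the range $1\le d\le 2t$, and asymptotically throughout this range.

For $d=1$, we bound the number of reads that can reverse a given pair of symbols. This yields the exact value of $\nu(n,1,t)$ together with an optimal decoder, which is a pairwise version of Levenshtein's majority algorithm \cite{Lev01a}. For $d=2t$, we show that a permutation halfway between two centers is determined by two balanced binary words of length $2t$. This gives $\nu(n,2t,t)=\binom{2t}{t}^2$, whereas the corresponding number is $\binom{2t}{t}$ both for substitutions \cite{Lev01a} and for deletions \cite{PGK25}. For general $d$, we show that almost every common read consists of a bounded \emph{core} and some freely moved symbols, and we count the cores. Finally, we obtain optimal reconstruction codes. Here we remove the worst pairs by fixing the parity of the inversion number, a device applied to binary words by Li, Sun, and Ge \cite{LSG25} (see also \cite{Cai22}). Table~\ref{tab:main} lists the results.

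The paper has the following structure. Section~\ref{sec:pre} fixes the notation and recalls the tools that we need. Section~\ref{sec:key} states the key lemmas on intersections of Ulam balls, and Section~\ref{sec:main} derives the theorems from them. The lemmas are proved in Section~\ref{sec:proof}. Section~\ref{sec:concl} describes what remains open.

\begin{table*}[t]
\renewcommand\arraystretch{1.6}
\caption{Largest Intersection of Two Ulam Balls of Radius $t$ at Distance at Least $d$}
\centering
\begin{tabular}{c|c|c}
\hline\hline
Parameters & $\nu(n,d,t)$ & Reference\\
\hline
$d=1$, all $n>t$ & $2\sum_{\lambda\vdash n,\ \lambda_1\ge n-t} f^{\lambda}f^{\lambda/(1,1)}$ & Theorem~\ref{thm:one}\\
\hline
$d=2t$, all $n>2t$ & $\binom{2t}{t}^2$ & Theorem~\ref{thm:top}\\
\hline
fixed $d\le 2t$ & $(c(d,t)+O(1/n))\,n^{2t-d}$ & Theorem~\ref{thm:general}\\
\hline
$d=2$, fixed $t$ & $\big(\frac{4t}{(t-1)!}+O(1/n)\big)n^{2t-2}$ & Theorem~\ref{thm:constant}\\
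\hline
fixed $t\ge 2d^2+d$ & $(\gamma(d,t)+O(1/n))\,n^{2t-d}$, with $\gamma$ as in (\ref{eq:gamma}) & Theorem~\ref{thm:constant}\\
\hline\hline
\end{tabular}
\label{tab:main}
\end{table*}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$. An \emph{ordering} of a finite set $V$ is a sequence in which every symbol of $V$ occurs once. The set of orderings of $[n]$ is $\Sym_n$, and $\id=12\cdots n$. For an ordering $\pi$, the relation $u<_\pi v$ means that $u$ comes before $v$ in $\pi$. The sequence left after deleting the symbols of a set $X$ is $\pi\setminus X$. A \emph{factor} of a sequence is a string of consecutive entries, and a \emph{run} is a maximal factor of equal entries.

For a partition $\lambda\vdash n$ with largest part $\lambda_1$, let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. Let $f^{\lambda/(1,1)}$ be the number of these tableaux in which $2$ lies below $1$. We put $1/k!=0$ for negative $k$. Unless we say otherwise, the constants hidden in $O(\cdot)$ depend only on $t$.

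\subsection{Errors and Codes}

Let $\pi$ and $\sigma$ be orderings of $V$. A set $U\subseteq V$ is a \emph{cover} of $(\pi,\sigma)$ if $\pi\setminus U=\sigma\setminus U$. Equivalently, $U$ meets every pair of symbols that $\pi$ and $\sigma$ order differently. The \emph{Ulam distance} $d_U(\pi,\sigma)$ is the minimum size of a cover. It equals $|V|$ minus the length of a longest common subsequence, and it is also the least number of translocations that turn $\pi$ into $\sigma$ \cite{FSM13}. It does not change if we rename the symbols or append the same new symbols to both orderings.

For $\pi,\sigma\in\Sym_n$, let $\B_t(\pi)=\{\tau\in\Sym_n: d_U(\pi,\tau)\le t\}$ and $\B_t(\pi,\sigma)=\B_t(\pi)\cap\B_t(\sigma)$. We study
\[
\nu(n,d,t)\triangleq\max\big\{|\B_t(\pi,\sigma)|:\pi,\sigma\in\Sym_n,\ d_U(\pi,\sigma)\ge d\big\}.
\]

\begin{definition}
A set $\C\subseteq\Sym_n$ is an \emph{$(n,N;\B_t)$-reconstruction code} if $|\B_t(\pi,\sigma)|<N$ for all distinct $\pi,\sigma\in\C$. Its \emph{redundancy} is $\log_2(n!/|\C|)$. The largest size of such a code is denoted by $A(n,N,t)$.
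\end{definition}

A \emph{certificate} of an ordering $\tau$ with respect to $(\pi,\sigma)$ is a pair of sets $(P,S)$ such that
\[
\tau\setminus P=\pi\setminus P,\quad \tau\setminus S=\sigma\setminus S,\quad |P|=d_U(\pi,\tau),\quad |S|=d_U(\sigma,\tau).
\]
Thus $\tau$ compares two symbols outside $P$ as $\pi$ does, and two symbols outside $S$ as $\sigma$ does. In particular, $P\cup S$ is a cover of $(\pi,\sigma)$.

\begin{definition}\label{def:core}
Let $\pi,\sigma$ be orderings of $V$ at distance $d$, and let $0\le j\le d/2$. A \emph{$j$-core} of $(\pi,\sigma)$ is a pair $(X,\rho)$, where $X\subseteq V$ has size $d-2j$ and $\rho$ is an ordering of $V\setminus X$ within distance $j$ of both $\pi\setminus X$ and $\sigma\setminus X$. Let $M_j(\pi,\sigma)$ be the number of $j$-cores, and put
\[
\Phi_t(\pi,\sigma)\triangleq\sum_{0\le j\le d/2}\frac{M_j(\pi,\sigma)}{(t-d+j)!}.
\]
\end{definition}

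\begin{remark}\label{rem:core}
Let $(X,\rho)$ be a $j$-core, and let $(P,S)$ be a certificate of $\rho$ with respect to $(\pi\setminus X,\sigma\setminus X)$. Then $X\cup P\cup S$ is a cover of $(\pi,\sigma)$ of size at most $d$. Hence it is a minimum cover, the sets $X,P,S$ are disjoint, $|P|=|S|=j$, and $d_U(\pi\setminus X,\sigma\setminus X)=2j$. In particular, $M_0(\pi,\sigma)$ is the number of minimum covers.
\end{remark}

The following numbers will appear as the numbers of cores of the pair $12\cdots(2d)$ and $2\,1\,4\,3\cdots(2d)(2d-1)$:
\begin{equation}\label{eq:gamma}
g_{d,j}\triangleq\sum_{k=0}^{j}\frac{2^{d-2j+k}\,(d-k)!}{k!\,((j-k)!)^2\,(d-2j)!},
\qquad
\gamma(d,t)\triangleq\sum_{0\le j\le d/2}\frac{g_{d,j}}{(t-d+j)!}.
\end{equation}
The term with $k=0$ shows that
\begin{equation}\label{eq:glow}
g_{d,j}\ge 2^{d-2j}\binom{d}{2j}\binom{2j}{j},\qquad g_{d,0}=2^d.
\end{equation}

\subsection{Useful Tools}

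\subsubsection{Young Tableaux}

\begin{lemma}[\cite{Sch61}, {\cite[Section 7.23 and Proposition 7.19.9]{EC2}}]\label{lem:RS}
There is a bijection between permutations $\tau\in\Sym_n$ and pairs $(T,T')$ of standard Young tableaux of a common shape $\lambda\vdash n$ with the following properties. A longest increasing subsequence of $\tau$ has length $\lambda_1$, and the length of a longest decreasing subsequence is the number of rows of $\lambda$. The symbol $i+1$ precedes $i$ in $\tau$ if and only if $i+1$ lies in a lower row of $T$ than $i$. Moreover, for each $\lambda$, the number of tableaux $T$ with the last property is the same for all $i\in[n-1]$.
\end{lemma}

\subsubsection{Codes of Distance Two}

\begin{lemma}[\cite{Lev92}]\label{lem:Lev}
There is a set of $(n-1)!$ permutations in $\Sym_n$ no two of which have a common subsequence of length $n-1$.
\end{lemma}

\subsubsection{Levels}

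We use Mirsky's partition of a poset into antichains \cite{Mir71}. Let $\pi,\sigma$ be orderings of $V$ at distance $d$, and put $L=|V|-d$. Write $u\prec v$ if $u<_\pi v$ and $u<_\sigma v$. The chains of $\prec$ are the common subsequences of $\pi$ and $\sigma$. For $i\in[L]$, the \emph{level} $A_i$ consists of the symbols $v$ for which a longest chain ending at $v$ has $i$ elements. The next facts follow at once from this definition.

\begin{lemma}\label{lem:level}
The levels partition $V$, and $\sum_{i}(|A_i|-1)=d$. On each level, the orders $<_\pi$ and $<_\sigma$ are opposite. The complement of a minimum cover is a chain $c_1\prec\cdots\prec c_L$ with $c_i\in A_i$ for every $i$.
\end{lemma}

\section{Key Lemmas}\label{sec:key}

This section states the lemmas on which our theorems rest. Their proofs are given in Section~\ref{sec:proof}. The first two lemmas are exact and concern the two extreme distances. Put
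\[
J_{n,t}\triangleq\sum_{\lambda\vdash n,\ \lambda_1\ge n-t}f^\lambda f^{\lambda/(1,1)}.
\]

\begin{lemma}[Reversed Pairs]\label{lem:pair}
Let $\pi\in\Sym_n$ and $u<_\pi v$. At most $J_{n,t}$ permutations in $\B_t(\pi)$ place $v$ before $u$. If $\sigma$ arises from $\pi$ by swapping two adjacent entries, then $|\B_t(\pi,\sigma)|=2J_{n,t}$.
\end{lemma}

\begin{lemma}[Midpoints]\label{lem:mid}
If $d_U(\pi,\sigma)=2j$, then at most $\binom{2j}{j}^2$ orderings are within distance $j$ of both $\pi$ and $\sigma$.
\end{lemma}

The next two lemmas explain the function $\Phi_t$. Start from a $j$-core $(X,\rho)$, insert the symbols of $X$ anywhere, and move $t-d+j$ further symbols anywhere. The result lies in $\B_t(\pi,\sigma)$, and there are about $n^{2t-d}/(t-d+j)!$ ways to carry out these steps. It turns out that the common reads of any other form are of lower order.

\begin{lemma}[Upper Bound]\label{lem:upper}
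If $\pi,\sigma\in\Sym_n$ are at distance $d$ with $1\le d\le 2t$, then
\[
|\B_t(\pi,\sigma)|\le\Phi_t(\pi,\sigma)\,n^{2t-d}+O(n^{2t-d-1}).
\]
\end{lemma}

\begin{lemma}[Lower Bound]\label{lem:lower}
Let $\pi_0,\sigma_0\in\Sym_m$ be at distance $d$ with $0\le d\le 2t$. Obtain $\pi,\sigma\in\Sym_n$ by appending $m+1,\ldots,n$ to both. Then
\[
|\B_t(\pi,\sigma)|\ge\Phi_t(\pi_0,\sigma_0)\,n^{2t-d}-O(n^{2t-d-1}),
\]
where the hidden constant depends on $t$ and $m$.
\end{lemma}

We call $(\pi,\sigma)$ a \emph{$d$-swap pair} if $\sigma$ arises from $\pi$ by swapping $d$ disjoint pairs of adjacent entries.

\begin{lemma}[Counting Cores]\label{lem:cores}
Let $d_U(\pi,\sigma)=d\ge1$ and $0\le j\le d/2$.
\begin{enumerate}
\item We have $M_j(\pi,\sigma)\le 2^{d-2j}\binom{d}{2j}\binom{2j}{j}^2$.
\item If $(\pi,\sigma)$ is not a $d$-swap pair, then $M_0(\pi,\sigma)\le\frac34\cdot 2^d$.
\item If $(\pi,\sigma)$ is a $d$-swap pair, then $M_j(\pi,\sigma)\le g_{d,j}$. Equality holds when the $2d$ swapped entries are consecutive.
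\end{enumerate}
\end{lemma}

\begin{lemma}[Short Pairs Suffice]\label{lem:short}
For every pair at distance $d\ge 1$, there is a pair on at most $2d^2+4d+1$ symbols with the same distance and the same numbers $M_j$.
\end{lemma}

\section{Reconstruction in the Ulam Metric}\label{sec:main}

We first treat the distances $1$ and $2t$, then general distances, and finally reconstruction codes.

\subsection{The Case of \texorpdfstring{$d=1$}{d=1}}

\begin{theorem}\label{thm:one}
For all $n>t\ge1$,
\[
\nu(n,1,t)=2\sum_{\lambda\vdash n,\ \lambda_1\ge n-t}f^\lambda f^{\lambda/(1,1)}.
\]
Given $N>\nu(n,1,t)$ distinct elements of $\B_t(\pi)$, a strict majority of them orders each pair of symbols as $\pi$ does. Hence $\pi$ can be recovered with $O(Nn\log n)$ operations, where the hidden constant is absolute.
\end{theorem}

\begin{IEEEproof}
Distinct permutations $\pi$ and $\sigma$ order some pair of symbols differently. On this pair, every $\tau\in\B_t(\pi,\sigma)$ disagrees with $\pi$ or with $\sigma$. By Lemma~\ref{lem:pair}, each alternative occurs at most $J_{n,t}$ times. Thus $\nu(n,1,t)\le2J_{n,t}$, and the same lemma shows that an adjacent swap attains this bound.

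Among $N\ge 2J_{n,t}+1$ distinct reads, at most $J_{n,t}$ reverse a given pair. After recording the position of each symbol in each read, we can therefore compare two symbols in $O(N)$ operations. Sorting with these comparisons returns $\pi$.
\end{IEEEproof}

For example, $\nu(n,1,1)=2n-2$, since the only nonzero term comes from $\lambda=(n-1,1)$.

\subsection{The Case of \texorpdfstring{$d=2t$}{d=2t}}

\begin{theorem}\label{thm:top}
For all $t\ge1$ and $n\ge 2t+1$, we have $\nu(n,2t,t)=\binom{2t}{t}^2$.
\end{theorem}

\begin{IEEEproof}
Balls of radius $t$ at distance more than $2t$ are disjoint, so the upper bound is Lemma~\ref{lem:mid}. For the lower bound, take $\pi=\id$ and its reversal $\sigma$ in $\Sym_{2t+1}$. They are at distance $2t$. A permutation lies in $\B_t(\pi,\sigma)$ if and only if it has both an increasing and a decreasing subsequence of length $t+1$. By Lemma~\ref{lem:RS}, this means that its shape is the hook $(t+1,1^t)$. A standard tableau of this shape is specified by the $t$ entries that follow $1$ in its first row. Hence $|\B_t(\pi,\sigma)|=\binom{2t}{t}^2$. For larger $n$, append $2t+2,\ldots,n$ to all these permutations.
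\end{IEEEproof}

\subsection{The Case of General \texorpdfstring{$d$}{d}}

For $1\le d\le 2t$, define
\[
c(d,t)\triangleq\max\big\{\Phi_t(\pi,\sigma):\pi,\sigma\in\Sym_m,\ m\le 2d^2+4d+1,\ d_U(\pi,\sigma)=d\big\}.
\]

\begin{theorem}\label{thm:general}
For fixed $1\le d\le 2t$,
\[
\nu(n,d,t)=c(d,t)\,n^{2t-d}+O(n^{2t-d-1}).
\]
Moreover, $0<\gamma(d,t)\le c(d,t)\le 2^d\gamma(d,t)$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:short}, every pair at distance $d$ satisfies $\Phi_t\le c(d,t)$. Lemma~\ref{lem:upper} gives the upper bound for these pairs, and it gives $O(n^{2t-d-1})$ for pairs at a larger distance. Lemma~\ref{lem:lower}, applied to a pair attaining $c(d,t)$, gives the lower bound.

The term $j=\lfloor d/2\rfloor$ of $\gamma(d,t)$ is positive because $d\le 2t$. Part 3 of Lemma~\ref{lem:cores} gives $c(d,t)\ge\gamma(d,t)$. Part 1 and (\ref{eq:glow}) give $M_j\le\binom{2j}{j}g_{d,j}\le 2^dg_{d,j}$, which proves the last inequality.
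\end{IEEEproof}

\begin{theorem}\label{thm:constant}
If $d\le2$ or $t\ge2d^2+d$, then $c(d,t)=\gamma(d,t)$. In particular, for every $t\ge1$,
\[
c(1,t)=\frac{2}{(t-1)!}\qquad\text{and}\qquad c(2,t)=\frac{4t}{(t-1)!}.
\]
\end{theorem}

\begin{IEEEproof}
We have $g_{1,0}=2$ and $g_{2,0}=g_{2,1}=4$. These are exactly the upper bounds in part 1 of Lemma~\ref{lem:cores}, which settles the case $d\le2$.

Now let $s=t-d\ge2d^2$ and $x=d^2/s\le\frac12$. A $d$-swap pair has $\Phi_t\le\gamma(d,t)$ by part 3 of Lemma~\ref{lem:cores}. For any other pair at distance $d$, parts 1 and 2, together with (\ref{eq:glow}) and $(s+j)!\ge s!\,s^j$, give
\[
\frac{s!}{2^d}\big(\Phi_t(\pi,\sigma)-\gamma(d,t)\big)\le-\frac14+\sum_{j\ge1}\binom{d}{2j}\binom{2j}{j}\frac{\binom{2j}{j}-1}{4^j s^j}.
\]
Since $\binom{d}{2j}\binom{2j}{j}\le d^{2j}/(j!)^2$ and $\binom{2j}{j}\le4^j/2$, the sum is at most
\[
\frac x4+\frac12\sum_{j\ge2}\frac{x^j}{(j!)^2}\le\frac18+\frac1{16}<\frac14.
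\]
Hence $\Phi_t(\pi,\sigma)<\gamma(d,t)$.
\end{IEEEproof}

\begin{remark}
Some restriction on $(d,t)$ is necessary in Theorem~\ref{thm:constant}. We have $\gamma(4,2)=22$, whereas $c(4,2)=36$ by Theorem~\ref{thm:top}. Thus the extremal pair depends on $t$.
\end{remark}

\subsection{Optimal Reconstruction Codes}

Put $u=n^{2t-1}/(t-1)!$. By the theorems above, $\nu(n,1,t)=(2+O(1/n))u$ and $\nu(n,2,t)=O(u/n)$.

\begin{theorem}\label{thm:codes}
For every $t\ge1$, there is a constant $\kappa$ such that, for all sufficiently large $n$,
\[
A(n,N,t)=
\begin{cases}
n!, & N>\nu(n,1,t),\\
n!/2, & (1+\kappa/n)u<N\le\nu(n,1,t),\\
(n-1)!, & \nu(n,2,t)<N\le(1-\kappa/n)u.
\end{cases}
\]
For $t=1$ and every $n\ge5$, these three values are taken for $N\ge2n-1$, for $n+2\le N\le2n-2$, and for $5\le N\le n$, respectively.
\end{theorem}

\begin{IEEEproof}
The first case is the definition of $\nu(n,1,t)$.

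Suppose that $N\le\nu(n,1,t)$. Swapping the first two entries splits $\Sym_n$ into pairs. By Lemma~\ref{lem:pair}, a code contains at most one member of each pair, so $A(n,N,t)\le n!/2$. Conversely, consider two permutations with an even number of inversions. If their distance is at least two, their balls share $O(u/n)$ elements. If their distance is one, they do not differ by an adjacent swap, so one symbol has moved past at least two others. This symbol forms the only minimum cover. Hence $M_0=1$, and Lemma~\ref{lem:upper} bounds the intersection by $(1+O(1/n))u$. This proves the second case.

Next, let $\pi\setminus\{a\}=\sigma\setminus\{a\}$. Every $\tau$ for which $\tau\setminus\{a\}$ is within distance $t-1$ of this ordering lies in $\B_t(\pi,\sigma)$. By Lemma~\ref{lem:lower} with $d=0$, there are at least $(1-O(1/n))u$ such $\tau$. In the third range, a code must therefore have minimum distance at least two. Deleting the symbol $n$ is then injective on the code, so $A(n,N,t)\le(n-1)!$. The code of Lemma~\ref{lem:Lev} attains this bound when $N>\nu(n,2,t)$.

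For $t=1$, we have $\nu(n,1,1)=2n-2$ and $\nu(n,2,1)=4$. It remains to count exactly when $\sigma$ arises from $\pi$ by moving $a$ past $\ell\ge2$ symbols. The $n$ permutations $\tau$ with $\tau\setminus\{a\}=\pi\setminus\{a\}$ lie in $\B_1(\pi,\sigma)$. Any other common read has a certificate $(P,S)$ for which $P\cup S$ is a cover of size at most two that avoids $a$. This forces $\ell=2$. Exchanging $\pi$ and $\sigma$ if necessary, we may assume that they contain the factors $abc$ and $bca$. The two possible certificates give the factors $bac$ and $cab$, and only the second read is new. The intersection thus has size $n+1$ for $\ell=2$ and size $n$ for $\ell\ge3$. The arguments above now give the stated ranges.
\end{IEEEproof}

\section{Missing Proofs}\label{sec:proof}

We now prove the six lemmas of Section~\ref{sec:key} in the order in which they were stated.

\subsection{Proof of Lemma \ref{lem:pair}}

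After renaming the symbols, we may assume that $\pi=\id$. Then $\B=\B_t(\id)$ consists of the permutations with an increasing subsequence of length $n-t$. Let $s_j\tau$ be the result of exchanging the symbols $j$ and $j+1$ in $\tau$.

\begin{claim}\label{cla:mono}
If $\tau\in\B$ and $j+1<_\tau j$, then $s_j\tau\in\B$.
\end{claim}

\begin{IEEEproof}
An increasing subsequence of $\tau$ contains at most one of $j$ and $j+1$. It therefore remains increasing after the exchange.
\end{IEEEproof}

For $i<j$, let $J(i,j)$ be the number of $\tau\in\B$ with $j<_\tau i$. If $j<n$, then
\[
J(i,j+1)-J(i,j)=\big|\{\tau\in\B: j+1<_\tau i<_\tau j\}\big|-\big|\{\tau\in\B: j<_\tau i<_\tau j+1\}\big|.
\]
By Claim~\ref{cla:mono}, the map $s_j$ injects the first set into the second. Hence $J(i,j+1)\le J(i,j)$, and so $J(i,j)\le J(i,i+1)$. Lemma~\ref{lem:RS} gives $J(i,i+1)=J_{n,t}$ for every $i$. This proves the first assertion.

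Now let $\sigma=s_i\,\id$. Then $\B_t(\sigma)=s_i\B$, and the set $\B\cap s_i\B$ is invariant under $s_i$. Exactly half of its elements therefore place $i+1$ before $i$. By Claim~\ref{cla:mono}, every $\tau\in\B$ with this property belongs to $\B\cap s_i\B$. Hence $|\B\cap s_i\B|=2J(i,i+1)=2J_{n,t}$.

\subsection{Proof of Lemma \ref{lem:mid}}

We attach two words to each midpoint and show that they determine it.

Let $\rho$ be within distance $j$ of $\pi$ and $\sigma$, and fix a certificate $(P,S)$ of $\rho$. By Remark~\ref{rem:core} with $X=\emptyset$, the sets $P$ and $S$ are disjoint and have size $j$, and their union is a minimum cover. Its complement is a chain $c_1\prec\cdots\prec c_L$ with $c_i\in A_i$.

List a level $A_i$ as $v_0<_\pi v_1<_\pi\cdots<_\pi v_m$, and call the pairs $e_r=\{v_{r-1},v_r\}$, $r\in[m]$, its \emph{links}. By Lemma~\ref{lem:level}, there are $2j$ links in total. They do not depend on $\rho$, and we fix an order on them. If $c_i=v_k$, let $\varphi(e_r)$ be the end of $e_r$ farther from $c_i$, that is,
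\[
\varphi(e_r)=
\begin{cases}
v_{r-1}, & r\le k,\\
v_r, & r>k.
\end{cases}
\]
Then $\varphi$ is a bijection from the links to $P\cup S$. Give the letter $\sP$ to the symbols of $P$ and the letter $\sS$ to the symbols of $S$. Define two words:
\begin{itemize}
\item $w_1$ lists the letters of the symbols $\varphi(e)$ as $e$ runs through the links;
\item $w_2$ lists the letters of the symbols of $P\cup S$ in the order in which they occur in $\rho$.
\end{itemize}
Each word contains each letter $j$ times, so there are at most $\binom{2j}{j}^2$ pairs $(w_1,w_2)$.

Suppose that a midpoint $\rho'$, with data $P',S',c_i',\varphi'$, has the same two words. We must show that $\rho=\rho'$. Since $w_1$ is common, each link has the same letter for both midpoints.

\begin{claim}\label{cla:link}
Suppose that $c_i<_\pi c_i'$. For every link $e$,
\[
\varphi(e)<_\pi c_i\ \Longrightarrow\ \varphi'(e)<_\pi c_i',
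\qquad
\varphi'(e)<_\sigma c_i'\ \Longrightarrow\ \varphi(e)<_\sigma c_i.
\]
\end{claim}

\begin{IEEEproof}
We prove the first implication. It is clear if $\varphi'(e)\le_\pi\varphi(e)$, so assume that $\varphi(e)<_\pi\varphi'(e)$. Let $A_h$ be the level of $e$. By the definition of $\varphi$ and $\varphi'$,
\[
c_h'\le_\pi\varphi(e)<_\pi\varphi'(e)\le_\pi c_h.
\]
In particular, $h\ne i$. If $h<i$, then $\varphi'(e)\le_\pi c_h<_\pi c_i<_\pi c_i'$. If $h>i$, then $c_i<_\pi c_i'<_\pi c_h'\le_\pi\varphi(e)$, and the hypothesis fails.

We have $c_i'<_\sigma c_i$, and the definition of $\varphi$ does not change when each level is listed in the opposite order. The second implication is therefore the first one with $\pi$ replaced by $\sigma$ and with the two midpoints exchanged.
\end{IEEEproof}

Let $I=\{i:c_i\ne c_i'\}$. Let $p_i$ be the number of symbols of $P\cup S$ that precede $c_i$ in $\rho$, and define $p_i'$ in the same way for $\rho'$. We regard $p_i$ and $p_i'$ as cut points of the word $w_2$.

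\begin{claim}\label{cla:run}
For each $i\in I$, all links of $A_i$ between $c_i$ and $c_i'$ have the same letter $\ell_i$. The factor of $w_2$ between the cut points $p_i$ and $p_i'$ is nonempty and contains only the letter $\ell_i$.
\end{claim}

\begin{IEEEproof}
By symmetry, assume that $c_i<_\pi c_i'$. Let $\alpha$ and $\beta$ be the numbers of letters $\sS$ and $\sP$ in the prefix of $w_2$ of length $p_i$. The ordering $\rho$ compares $c_i$ with the symbols of $S$ as $\pi$ does, and with the symbols of $P$ as $\sigma$ does. Hence
\begin{align*}
\alpha&=\big|\{e: e\text{ has letter }\sS,\ \varphi(e)<_\pi c_i\}\big|,\\
\beta&=\big|\{e: e\text{ has letter }\sP,\ \varphi(e)<_\sigma c_i\}\big|.
\end{align*}
Define $\alpha'$ and $\beta'$ in the same way for $\rho'$. Claim~\ref{cla:link} gives $\alpha\le\alpha'$ and $\beta\ge\beta'$.

There is at least one link $e$ of $A_i$ between $c_i$ and $c_i'$. Every such link satisfies $c_i<_\pi\varphi(e)$ and $\varphi'(e)<_\pi c_i'$, with the opposite relations in $\sigma$. If its letter is $\sS$, it is counted by $\alpha'$ but not by $\alpha$, so $\alpha<\alpha'$. If its letter is $\sP$, it is counted by $\beta$ but not by $\beta'$, so $\beta>\beta'$.

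The pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ count the letters in two prefixes of one word. Thus the two strict inequalities cannot both hold, and all these links have the same letter. If it is $\sS$, then $\alpha<\alpha'$ and $\beta=\beta'$. If it is $\sP$, then $\beta>\beta'$ and $\alpha=\alpha'$. In both cases the assertion about $w_2$ follows.
\end{IEEEproof}

Put $P^*=P\cup P'$ and $S^*=S\cup S'$. Consider a symbol that is neither in the chain of $\rho$ nor in the chain of $\rho'$. If its level is $A_i$ and it lies between $c_i$ and $c_i'$, it has the letter $\ell_i$ for both midpoints. Otherwise $\varphi$ and $\varphi'$ assign it to the same link. In either case its two letters agree, so $P^*$ and $S^*$ are disjoint. The symbols of $P^*\cup S^*$ outside $P\cup S$ are the $c_i$ with $i\in I$, and $c_i$ has the letter $\ell_i$ for $\rho'$. The same holds with the midpoints exchanged.

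Give the letter $\sP$ to $P^*$ and the letter $\sS$ to $S^*$. Let $w^*$ and $w^{*\prime}$ list the letters of $P^*\cup S^*$ along $\rho$ and $\rho'$, respectively.

\begin{claim}\label{cla:star}
We have $w^*=w^{*\prime}$.
\end{claim}

\begin{IEEEproof}
The word $w^*$ arises from $w_2$ by inserting $\ell_i$ at the cut point $p_i$ for each $i\in I$. The inserted letters appear in increasing order of $i$. Number the runs of $w_2$ from left to right, and let $R_i$ be the number of the run that contains the factor in Claim~\ref{cla:run}.

We show that $R_h\le R_i$ for $h<i$ in $I$. Otherwise, the cut point $q$ at the right end of run $R_i$ satisfies $p_i,p_i'\le q\le p_h,p_h'$. Since $p_h\le p_i$ and $p_h'\le p_i'$, this gives $p_h=q=p_h'$, contrary to Claim~\ref{cla:run}.

Label each original letter of $w^*$ by the number of its run in $w_2$, and label the inserted letter $\ell_i$ by $R_i$. The cut point $p_i$ lies inside run $R_i$ or at one of its ends, so the labels are nondecreasing along $w^*$. Moreover, $\ell_i$ is the letter of run $R_i$. Hence $w^*$ arises from $w_2$ by adding $|\{i\in I:R_i=R\}|$ letters to run $R$, for every $R$. The same description applies to $w^{*\prime}$.
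\end{IEEEproof}

Both $\rho$ and $\rho'$ agree with $\pi$ outside $P^*$ and with $\sigma$ outside $S^*$. Since these two sets are disjoint, the midpoints order $P^*$ in the same way and order $S^*$ in the same way. They can differ only in how they interleave $P^*$ with $S^*$. Claim~\ref{cla:star} shows that the interleavings agree, so $\rho=\rho'$.

\subsection{Proof of Lemma \ref{lem:upper}}

For each $\tau\in\B_t(\pi,\sigma)$, fix a certificate $(P,S)$. Put $U=P\cup S$ and $Y=P\cap S$. Fix an inclusion-minimal cover $K\subseteq U$, and put $F=U\setminus K$. We call $\tau$ \emph{typical} if the following conditions hold:
\begin{itemize}
\item $|P|=|S|=t$ and $|K|=d$;
\item in each of $\pi$ and $\sigma$, every symbol of $F$ has two neighbors, and both lie outside $U$.
\end{itemize}

\begin{claim}\label{cla:atypical}
The number of reads that are not typical is $O(n^{2t-d-1})$.
\end{claim}

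\begin{IEEEproof}
Every inclusion-minimal cover can be built from the empty set by repeatedly taking the first differently ordered pair that is not yet met and adding one of its two symbols. Hence there are at most $4^t$ such covers of size at most $2t$.

Fix $K$ and the sizes of $P$, $S$, and $U$. There are at most $n^{|U|-|K|}$ choices of $F$, and then $O(1)$ choices of $(P,S)$. The ordering $\tau\setminus Y$ is determined by how it interleaves $P\setminus S$ with $S\setminus P$, so it has $O(1)$ possibilities. The symbols of $Y$ can be inserted in at most $n^{|Y|}$ ways. Since $|U|+|Y|=|P|+|S|$, the total is $O(n^{|P|+|S|-|K|})$.

If the first condition fails, the exponent is at most $2t-d-1$. If the second fails, some symbol of $F$ has only $O(1)$ possibilities once the rest of $U$ is chosen, which saves a factor of $n$.
\end{IEEEproof}

\begin{claim}\label{cla:free}
If $\tau$ is typical, then $F\subseteq Y$.
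\end{claim}

\begin{IEEEproof}
Let $v\in F$, and let $avb$ be the factor of $\pi$ centered at $v$. The neighbors of $v$ in $\pi$ and in $\sigma$ lie outside $K$, and $\pi\setminus K=\sigma\setminus K$. Hence $avb$ is also a factor of $\sigma$.

Suppose that $v\notin S$, so that $v\in P$. None of $a,v,b$ lies in $S$, and therefore $a<_\tau v<_\tau b$. The symbols $a$ and $b$ are adjacent in $\tau\setminus P=\pi\setminus P$. It follows that $\tau$ and $\pi$ agree outside $P\setminus\{v\}$, which contradicts $|P|=d_U(\pi,\tau)$. Thus $v\in S$, and $v\in P$ by symmetry.
\end{IEEEproof}

Let $\tau$ be typical. Put $X=K\cap Y$ and $j=t-|Y|$. By Claim~\ref{cla:free}, the sets $P\setminus Y$ and $S\setminus Y$, each of size $j$, partition $K\setminus X$. Hence
\[
|X|=d-2j,\qquad |Y|=t-j,\qquad |F|=t-d+j.
\]
For $v\in F$, let $avb$ be the common factor found above. Every symbol of $\tau\setminus Y$ is compared with $a$ and $b$ as in $\pi$ or as in $\sigma$. Therefore $a$ and $b$ are adjacent in $\tau\setminus Y$. Insert each $v\in F$ between its two neighbors, and call the result $\rho$. This ordering of $[n]\setminus X$ agrees with $\pi\setminus X$ outside $P\setminus Y$ and with $\sigma\setminus X$ outside $S\setminus Y$. So $(X,\rho)$ is a $j$-core.

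The read $\tau$ is determined by this core, the set $F$, and the positions in $\tau$ of the symbols of $Y=X\cup F$. The number of typical reads is thus at most
\[
\sum_{j\ge d-t} M_j(\pi,\sigma)\binom{n}{t-d+j}n^{t-j}\le\Phi_t(\pi,\sigma)\,n^{2t-d},
\]
where $0\le j\le d/2$ in the sum. Together with Claim~\ref{cla:atypical}, this proves the lemma.

\subsection{Proof of Lemma \ref{lem:lower}}

Let $(X,\rho_0)$ be a $j$-core of $(\pi_0,\sigma_0)$ with $k=t-d+j\ge0$. Choose a set $F$ of $k$ symbols, and choose an \emph{anchor} $a(v)$ for each $v\in X\cup F$. We require that the elements of $F$ and the anchors, which are $2k+|X|=2t-d$ numbers in all, lie between $m+3$ and $n-2$ and differ pairwise by at least $3$. There are $n^{2t-d}/k!-O(n^{2t-d-1})$ such choices.

Append $m+1,\ldots,n$ to $\rho_0$, delete $F$, and insert each $v\in X\cup F$ directly after $a(v)$. Call the result $\tau$. Deleting $X\cup F$ leaves an ordering within distance $j$ of the corresponding restrictions of $\pi$ and $\sigma$. Since $|X|+k+j=t$, we have $\tau\in\B_t(\pi,\sigma)$.

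It remains to recover the choices from $\tau$. The part of $\tau$ before the symbol $m+1$ is $\rho_0$, which determines $X$ and $j$. Consider a symbol strictly between $m+1$ and $n$ in $\tau$. If it was inserted, its left and right neighbors are $a$ and $a+1$, where $a$ is its anchor. If it is a symbol $w$ that was not inserted, the spacing condition leaves two possibilities. Either neither neighbor was inserted, and the neighbors differ by at least two. Or one neighbor was inserted, and the pair of neighbors is $(v,w+1)$ or $(w-1,v)$ with $v\ne w$. In neither case is the pair of the form $(a,a+1)$. Thus $\tau$ determines $X\cup F$ and all the anchors. Summing over the cores proves the lemma.

\subsection{Proof of Lemma \ref{lem:cores}}

Put $m_i=|A_i|-1$, so that $\sum_i m_i=d$.

\subsubsection{The General Bound}
By Remark~\ref{rem:core} and Lemma~\ref{lem:level}, the set $X$ of a core contains at most $m_i$ symbols of $A_i$. For $0\le r\le m$,
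\[
\binom{m+1}{r}=\frac{m+1}{m+1-r}\binom mr\le(r+1)\binom mr\le2^r\binom mr.
\]
The number of possible sets $X$ of size $d-2j$ is therefore at most the coefficient of $z^{d-2j}$ in $\prod_i(1+2z)^{m_i}=(1+2z)^d$. This coefficient is $2^{d-2j}\binom d{2j}$. For each $X$, Lemma~\ref{lem:mid} allows at most $\binom{2j}{j}^2$ orderings $\rho$.

\subsubsection{Pairs with Many Minimum Covers}
By Lemma~\ref{lem:level}, $M_0$ is the number of selections of one symbol from each level that form a chain. If some $m_i\ge2$, then $M_0\le\prod_i(m_i+1)\le\frac34\cdot2^d$.

Suppose that all levels have at most two symbols, so there are $2^d$ selections. If $u\not\prec v$ for some $u\in A_i$ and $v\in A_{i+1}$, then the selections containing both are not chains. They make up at least a quarter of all selections, so again $M_0\le\frac34\cdot2^d$. Otherwise, $\pi$ and $\sigma$ both list the levels one after another, and they form a $d$-swap pair.

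\subsubsection{Swap Pairs}
Call the $d$ swapped pairs and the remaining single symbols \emph{blocks}. Both $\pi$ and $\sigma$ list the blocks in the same order. The minimum covers are the sets that consist of one symbol from each swapped pair.

Let $(X,\rho)$ be a $j$-core, with $(P,S)$ as in Remark~\ref{rem:core}. Label each swapped pair by $\sX$, $\sP$, or $\sS$ according to which of $X,P,S$ it meets. In $\rho$, a pair labeled $\sS$ is ordered as in $\pi$, and a pair labeled $\sP$ is ordered as in $\sigma$.

Suppose that the block of $u$ precedes the block of $v$, but $v<_\rho u$. Then one of $u,v$ lies in $P$ and the other lies in $S$. Every block has a symbol outside $X\cup P\cup S$, and $\rho$ compares such a symbol with all other blocks in block order. Hence no block lies between those of $u$ and $v$, the partner of $u$ precedes $v$, and the partner of $v$ follows $u$. In particular, $u$ follows its partner and $v$ precedes its partner.

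Every $j$-core therefore arises from the following procedure.
\begin{itemize}
\item Label $d-2j$ pairs by $\sX$, $j$ pairs by $\sP$, and $j$ pairs by $\sS$. Delete one symbol from each pair labeled $\sX$, and order the other pairs as their labels prescribe.
\item Choose disjoint couples of neighboring pairs, where each couple carries the labels $\sP$ and $\sS$. In each couple, exchange the two middle symbols.
\end{itemize}
The couples are disjoint because the symbol of a pair in $P\cup S$ cannot both follow and precede its partner.

Conversely, the procedure always gives a $j$-core. To see this, put each exchanged symbol into $P$ or $S$ according to its label, and do the same with one symbol of every other pair labeled $\sP$ or $\sS$. Different choices give different cores, since the deleted symbols, the labels, and the exchanges can all be read from $(X,\rho)$.

There are at most $\binom{d-k}{k}$ ways to choose $k$ disjoint couples of neighboring pairs, with equality when the pairs are consecutive. The couples can be labeled in $2^k$ ways. The other pairs can be labeled in $(d-2k)!/\big(((j-k)!)^2(d-2j)!\big)$ ways, and there are $2^{d-2j}$ choices of the deleted symbols. Multiplying these numbers and summing over $k$ gives $g_{d,j}$.

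\subsection{Proof of Lemma \ref{lem:short}}

Let $\pi,\sigma$ be at distance $d$ on more than $2d^2+4d+1$ symbols. It suffices to delete one symbol without changing the distance or any $M_j$.

Fix a minimum cover. Its complement has more than $(2d+1)(d+1)$ symbols. The occurrences of the cover in $\pi$ and $\sigma$ cut this complement into at most $2d+1$ common factors of $\pi$ and $\sigma$. One of these factors, say $W$, has at least $d+2$ symbols. Delete its first symbol $y$ from both orderings.

Let $U$ be a cover of size at most $d$ of the old pair or of the new pair. It misses some $y'\in W\setminus\{y\}$. A symbol outside $W$ is compared with all symbols of $W$ as it is compared with $y'$. Hence $U\setminus W$ is a cover of both pairs. It follows that the two pairs have the same distance and the same minimum covers, and that these covers avoid $W$.

Consider a core $(X,\rho)$ of either pair. By Remark~\ref{rem:core}, the set $X\cup P\cup S$ avoids $W$. Every other symbol of $\rho$ is therefore compared with $W$ as in $\pi$ or as in $\sigma$, so the symbols of $W$ that are present form a factor of $\rho$. Deleting $y$ is thus a bijection from the $j$-cores of the old pair to those of the new pair. Its inverse puts $y$ back in front of $W\setminus\{y\}$.

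\section{Conclusion}\label{sec:concl}

We determined the number of reads needed to reconstruct a permutation from at most $t$ translocations. The answer is exact for all lengths when the minimum distance is $1$ or $2t$, and it is asymptotically exact for every fixed minimum distance. We also obtained reconstruction codes of the largest possible size in three ranges of the number of reads.

Two questions are left open. First, for $3\le d<2t$ and $t<2d^2+d$, we have expressed $c(d,t)$ as a finite maximum but have not found a closed form. Swap pairs are extremal for large $t$ and a reversed block is extremal for $t=d/2$, and it would be interesting to describe the extremal pairs in between. Second, Theorem~\ref{thm:codes} does not cover $N\le\nu(n,2,t)$ or a narrow window around $n^{2t-1}/(t-1)!$. The case $N=1$ is the problem of finding the largest codes of Ulam distance $2t+1$.

\end{document}
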